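# A sharp ceiling on the repulsive Casimir pressure between gyrotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyrotropic media such as Weyl semimetals can repel across vacuum, and idealized models predict a repulsion that diverges as the gap closes. We show from the full Lifshitz formula that causality and a finite oscillator strength forbid this divergence. For homogeneous nonmagnetic half-spaces with gyrotropy axes along the normal, the zero-temperature repulsion is below $\hbar\Omega_1^2\Omega_2^2/(128\pi^2c^3)$ at every separation, where $\Omega_j^2$ is the oscillator strength of the magnetic circular dichroism. We give the optimal constant at every temperature as an explicit two-parameter supremum, and we find the optimal minimum separation for repulsion. Plates graded in depth can exceed the ceiling, but only by a factor logarithmic in the gap.

## I. Introduction

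The Casimir force [1] causes adhesion in micro- and nano-electromechanical systems. A repulsive coating would be most useful at the smallest gaps, so it matters how much repulsion a material can supply there.

Reciprocal dielectric mirror images always attract [2], but a Hall response adds a contribution of either sign [3,4]. Repulsion has been predicted for quantum Hall layers and Chern insulators [5], and at short range for ideal Weyl semimetals [6]. Li and Khandekar [7] attributed it to polarization conversion and proposed the condition $\sum_n\int d^2k\,(r_{sp1}r_{ps2}+r_{ps1}r_{sp2})<0$. Their derivation neglects the diagonal reflection amplitudes and treats a distance-dependent weight as constant.

Two kinds of bounds are known. Passivity limits the repulsion to Boyer's value, $7/8$ of the ideal Casimir pressure, which diverges as $d^{-4}$ [8]. More recently, Grushin [9] used a susceptibility inequality of Passos and Souza [10] to bound the onset and size of the repulsion between two-dimensional Chern insulators. His bounds hold within a long-distance, single-reflection truncation, and he leaves three-dimensional semimetals as an open problem.

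In this paper we treat bulk plates with arbitrary gyrotropy, keeping all reflections and the full frequency dependence. We replace the condition of Ref. [7] by an exact criterion for each mode and a rigorous inequality for the total pressure. From these we derive a ceiling that stays finite as $d\to0$, and we prove that its constant is optimal.

## II. Formalism

Plate 1 fills $z<0$ and plate 2 fills $z>d$. Both are local and nonmagnetic. In a common laboratory frame, their permittivities at imaginary frequency $i\xi$ are

$$
\epsilon_j=\begin{pmatrix}1+\chi_j&\sigma_j/\xi&0\\-\sigma_j/\xi&1+\chi_j&0\\0&0&\epsilon_{zj}\end{pmatrix},\qquad \chi_j\ge0,\quad\epsilon_{zj}\ge1. \tag{1}
$$

Here $\sigma_j(\xi)$ is the Hall conductivity divided by $\epsilon_0$, and parallel gyrotropy axes correspond to $\sigma_1\sigma_2>0$. We set $c=1$ in derivations and write $(v)_+=\max(v,0)$.

The Lifshitz formula keeps its usual form for nonreciprocal media [4]. With $\kappa=(k^2+\xi^2)^{1/2}$ and $x=e^{-2\kappa d}$, the pressure is

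$$
P=\frac{k_BT}{\pi}{\sum_n}'\int_{\xi_n}^\infty\kappa^2f\,d\kappa,\qquad f=x\,\partial_x\ln\det(1-xR_1R_2). \tag{2}
$$

Positive $P$ means repulsion, and $\xi_n=2\pi nk_BT/\hbar$. The $n=0$ term has half weight and is defined by the limit $\xi\to0^+$. At $T=0$, $k_BT\sum'$ becomes $(\hbar/2\pi)\int_0^\infty d\xi$.

Appendix B shows that the reflection matrices in the (TM, TE) basis have the form

$$
R_j=(1+y_j)^{-1}y_j,\qquad y_j=\begin{pmatrix}p_j&\eta_j\\-\eta_j&s_j\end{pmatrix},\qquad p_j,s_j\ge0. \tag{3}
$$

Up to signs, the entries of $R_j$ are $r_{pp},r_{sp},r_{ps},r_{ss}$. Since $y_j$ has a nonnegative symmetric part, $\|R_j\|\le1$ and $|f|\le2x/(1-x)$.

Let $u=1-x$, $D_p=1+p_1+p_2+up_1p_2$ and $D_s=1+s_1+s_2+us_1s_2$. Our first statement is proved in Appendix A.

**Lemma 1.** *A mode is repulsive ($f>0$) if and only if*

$$
\begin{aligned}2\eta_1\eta_2>{}&p_1p_2D_s+s_1s_2D_p+2u\eta_1^2\eta_2^2\\&+\eta_1^2(p_2+s_2+2up_2s_2)+\eta_2^2(p_1+s_1+2up_1s_1).\end{aligned}\tag{4}
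$$

*Moreover, every mode satisfies*

$$
f\le x\left[\frac{2(\eta_1\eta_2)_+-p_1p_2}{(1+p_1)(1+p_2)}-\frac{s_1s_2}{(1+s_1)(1+s_2)}\right]. \tag{5}
$$

For a homogeneous plate, Appendix B gives

$$
\frac{p}{1+p}\ge\frac{\chi}{(1+\bar n)^2},\qquad\frac{s}{1+s}\ge\frac{\xi^2}{\kappa^2}\frac{\chi}{(1+\bar n)^2},\qquad\frac{|\eta|}{1+p}\le\frac{|\sigma|}{\kappa(1+\bar n)^2}, \tag{6}
$$

where $\bar n=\sqrt{1+\chi}$ and $\eta$ has the sign of $\sigma$. The same factor $(1+\bar n)^{-2}$ appears in all three inequalities, and it does not depend on $k$. Hence

$$
\kappa^2f\le\Lambda x\left[2(\sigma_1\sigma_2)_+-\chi_1\chi_2\left(\kappa^2+\frac{\xi^4}{\kappa^2}\right)\right],\qquad\Lambda(\xi)=\frac1{(1+\bar n_1)^2(1+\bar n_2)^2}.
$$

Integration over $\kappa$ yields the following result.

**Theorem 1.** *For two homogeneous plates of the form (1), at every $d$ and $T$,*

$$
P\le\frac{k_BT}{8\pi d^3}{\sum_n}'\Lambda\,e^{-t}\left[\frac{8d^2}{c^2}(\sigma_1\sigma_2)_+-\chi_1\chi_2\,w(t)\right]_{\xi=\xi_n}, \tag{7}
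$$

*where $t=2d\xi/c$ and*

$$
w(t)=t^2+2t+2+\int_0^\infty\frac{t^4e^{-r}}{(t+r)^2}\,dr. \tag{8}
$$

The function $w$ is increasing, with $w(0)=2$. The bracket in Eq. (7) has the attractive and Hall terms familiar from the single-reflection approximation [4,9]. The theorem shows that, after multiplication by $\Lambda$, they bound the exact pressure at any coupling strength.

## III. Causal gyroelectric media and the ceiling

Let $\epsilon_\pm(\omega)$ be the permittivities for the two circular polarizations. We assume that the Hall conductivity vanishes at infinite frequency. With a suitable labeling of $\pm$, the Kramers–Kronig relations read

$$
\chi(\xi)=\chi^\infty+\int\frac{d\mu(\omega)}{\xi^2+\omega^2},\qquad\sigma(\xi)=\int\frac{\omega\,d\nu(\omega)}{\xi^2+\omega^2}. \tag{9}
$$

Here $\chi^\infty\ge0$, $d\mu=\pi^{-1}\omega\,\mathrm{Im}(\epsilon_++\epsilon_-)\,d\omega$ and $d\nu=\pi^{-1}\omega\,\mathrm{Im}(\epsilon_+-\epsilon_-)\,d\omega$. Sharp lines are allowed. Passivity, $\mathrm{Im}\,\epsilon_\pm\ge0$, means $|\nu|\le\mu$.

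We define the dichroic oscillator strength

$$
\Omega^2=\int_{\omega>0}d|\nu|=\frac1\pi\int_0^\infty\omega\,|\mathrm{Im}\,\epsilon_+-\mathrm{Im}\,\epsilon_-|\,d\omega. \tag{10}
$$

The $f$-sum rule gives $\Omega\le\omega_p$, the plasma frequency. Transitions that absorb both circular polarizations equally do not contribute to $\Omega$.

With $\tau=4\pi k_BTd/\hbar c$, define for $\alpha,\beta>0$

$$
\varphi(t)=\frac{e^{-t}\,[2\alpha\beta-w(t)]}{(t^2+\alpha^2)(t^2+\beta^2)},\qquad J_\tau(\alpha,\beta)=\tau{\sum_n}'\varphi(n\tau),\qquad C(\tau)=\sup_{\alpha,\beta}J_\tau. \tag{11}
$$

At $\tau=0$ we take $J_0=\int_0^\infty\varphi\,dt$.

**Theorem 2.** *For two homogeneous plates obeying Eqs. (1) and (9), at every $d$ and $T$,*

$$
P\le\frac{\hbar}{32\pi^2c^3}\iint J_\tau\!\left(\frac{2d\omega_1}{c},\frac{2d\omega_2}{c}\right)_{\!+}d|\nu_1|(\omega_1)\,d|\nu_2|(\omega_2)\ \le\ C(\tau)\,\frac{\hbar\,\Omega_1^2\Omega_2^2}{32\pi^2c^3}. \tag{12}
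$$

*For each $\tau$, no smaller constant can replace $C(\tau)$. It satisfies $C(0)>0.16$ and $C(\tau)<(1+\tau)/4$.*

*Proof.* Equation (9) gives

$$
\chi_j\ge\int\frac{d|\nu_j|}{\xi^2+\omega^2},\qquad|\sigma_j|\le\int\frac{\omega\,d|\nu_j|}{\xi^2+\omega^2}.
$$

Insert these in Eq. (7), and put $\alpha=2d\omega_1$ and $\beta=2d\omega_2$. Then

$$
P\le\frac{\hbar}{32\pi^2}\iint d|\nu_1|\,d|\nu_2|\ \tau{\sum_n}'\lambda(t_n)\,\varphi(t_n),\qquad\lambda=16\Lambda,\quad t_n=n\tau.
$$

Sum and integrals may be exchanged because $\varphi\le e^{-t}/2$.

Each $\chi_j$ is nonincreasing in $\xi$, so $\lambda$ is nondecreasing, with values in $[0,1]$. If $\alpha\beta\le1$, then $\varphi\le0$ everywhere. Otherwise $\varphi$ changes sign exactly once, from positive to negative, at some $t_*$, because $w$ is increasing. In that case $[\lambda(t)-\lambda(t_*)]\varphi(t)\le0$ for all $t$, so

$$
\tau{\sum_n}'\lambda(t_n)\varphi(t_n)\le\lambda(t_*)\,J_\tau\le(J_\tau)_+ .
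$$

The limit defining the $n=0$ term causes no difficulty. Evaluate that term at a small $t>0$ and use $\varphi(t)\le\varphi(0)$, which holds when $\alpha\beta>1$. The same argument applies to the integral at $T=0$. This proves Eq. (12). Optimality and the estimates of $C$ are proved in Appendix C. ∎

The ceiling is approached by plates with a single, fully circularly polarized line,

$$
\chi_j=\frac{\Omega_j^2}{\xi^2+\omega_j^2},\qquad\sigma_j=\omega_j\chi_j,\qquad\epsilon_{zj}=1. \tag{13}
$$

This is the response of a stack of Landau-level layers with cyclotron frequency $\omega_j$. Appendix C shows that, as $\Omega_jd/c\to0$ at fixed $\alpha,\beta,\tau$,

$$
\frac{32\pi^2c^3P}{\hbar\,\Omega_1^2\Omega_2^2}\to J_\tau(\alpha,\beta). \tag{14}
$$

At $T=0$ and fixed $\Omega_1,\Omega_2$, the supremum of $P$ over all such homogeneous materials and all separations is therefore exactly $C(0)\hbar\Omega_1^2\Omega_2^2/(32\pi^2c^3)$.

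For $\hbar\Omega_1=\hbar\Omega_2=1$ eV, $d=10$ nm and $T=300$ K, Theorem 2 gives $P<17$ mPa. Boyer's bound at this separation is $1.1\times10^5$ Pa.

The first inequality in Eq. (12) also identifies which transitions can produce repulsion.

**Corollary 1.** *If the dichroism of plate $j$ vanishes above the frequency $\bar\omega_j$, then at every temperature*

$$
P\le0\qquad\text{for}\qquad d\le\frac{c}{2\sqrt{\bar\omega_1\bar\omega_2}}. \tag{15}
$$

*The factor $1/2$ cannot be increased, for any $\tau$.*

*Proof.* In this range $\alpha\beta\le1$, so $\varphi\le0$. For optimality, fix $\alpha\beta=r>1$ and let $\alpha\to0$. If $\tau>0$, the terms with $n\ge1$ vanish and $J_\tau\to\tau(r-1)/r^2>0$. If $\tau=0$, the factor $\alpha/(t^2+\alpha^2)$ concentrates at $t=0$, and $\alpha\beta^2J_0\to\pi(r-1)>0$. In both cases Eq. (14) provides plates that repel. ∎

## IV. The magneto-plasma model and the Weyl semimetal

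We now apply these results to the models of Ref. [7].

By Theorem 1, plates with $\sigma_1\sigma_2\le0$ at all frequencies never repel. This proves, for arbitrary parameters and dissimilar plates, two numerical observations made there. A magneto-plasma does not repel silicon, and Weyl semimetals with antiparallel axes do not repel each other.

For two magneto-plasma plates with parallel axes, Theorem 2 applies with $\Omega\le\omega_p$. With $\omega_p=1.2\times10^{14}\,\mathrm{s^{-1}}$, the zero-temperature repulsion is below $0.7\ \mu$Pa for every magnetic field, damping rate and separation.

The Weyl model has constant $\chi_j$ and constant $\sigma_j=\omega_{bj}>0$. Since $w\ge2$, Theorem 1 excludes repulsion at every temperature for

$$
d\le\frac c2\sqrt{\frac{\chi_1\chi_2}{\omega_{b1}\omega_{b2}}}. \tag{16}
$$

For $\chi=0.1$ and $\omega_b=10^{15}\,\mathrm{s^{-1}}$ this distance is 15 nm, consistent with the sign change at 52 nm computed in Ref. [7]. At $T=0$ we use $\int_0^\infty e^{-t}w\,dt=36/5$ and then maximize over $d$:

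$$
P\le\frac{\hbar\Lambda}{4\pi^2}\left[\frac{\omega_{b1}\omega_{b2}}{c\,d^2}-\frac{9c\,\chi_1\chi_2}{10\,d^4}\right]\le\frac{5\hbar\Lambda\,\omega_{b1}^2\omega_{b2}^2}{72\pi^2c^3\chi_1\chi_2}. \tag{17}
$$

Unbounded repulsion in this model thus requires $\chi_1\chi_2=0$. A Hall conductivity that stays constant up to infinite frequency corresponds to $\Omega=\infty$, which the $f$-sum rule excludes.

Equation (4) confirms that polarization conversion at both plates is necessary for repulsion. However, the conversion cannot be both large and dominant. With $\Delta=\det(1+y)\ge1$, Eq. (3) gives $|r_{sp}|=|\eta|/\Delta$ and $|r_{pp}|,|r_{ss}|\ge\eta^2/\Delta$. Thus $|r_{sp}|^2\le\min(|r_{pp}|,|r_{ss}|)$, and conversion can exceed a diagonal amplitude by a factor $F$ only if $|r_{sp}|\le1/F$. The plates that approach the ceiling are weak reflectors.

## V. Graded plates and thin sheets

Now let the parameters in Eq. (1) be piecewise continuous in depth and constant beyond some finite depth. This includes slabs, multilayers and coatings on a substrate. Suppose that Eq. (9) holds at each depth in plate $j$, with dichroic strength at most $\Omega_j^2$.

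**Theorem 3.** *At $T=0$, any two such plates satisfy*

$$
P\le\frac{\hbar\,\Omega_1^2\Omega_2^2}{32\pi^2c^3}\left[\frac34+E_1\!\left(\frac{d\sqrt{\Omega_1\Omega_2}}{c}\right)\right], \tag{18}
$$

*where $E_1(v)=\int_v^\infty e^{-r}dr/r\sim\ln(1/v)$ as $v\to0$. The logarithm is necessary. For $\Omega_1=\Omega_2=\Omega$ and each $d\le c/\Omega$, there are graded plates with*

$$
P\ge\frac{\hbar\,\Omega^4}{3840\pi^2c^3}\left[\ln\frac{c}{\Omega d}-C_1\right], \tag{19}
$$

*where $C_1$ is an absolute constant.*

The proof is in Appendix D. In the construction, the resonance frequency falls inversely with distance from the middle of the gap, so that each decade of depth supplies a comparable amount of repulsion.

Lemma 1 also covers two-dimensional sheets. For these, $p=\kappa\chi/2$, $s=\xi^2\chi/2\kappa$ and $\eta=\sigma/2$, where $\chi$ and $\sigma$ are integrated over the thickness. Let $W$ be the integrated $\Omega^2$. Then $\sigma^2\le W\chi$ by Eq. (D1). Maximizing Eq. (5) over $\chi_1\chi_2$ gives $f\le xW_1W_2/4\kappa^2$, so at $T=0$

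$$
P\le\frac{\hbar\,W_1W_2}{32\pi^2c^3d^2}. \tag{20}
$$

Unlike the bounds of Ref. [9], Eq. (20) involves no long-distance or weak-reflection approximation. We do not claim that its constant is optimal.

## VI. Conclusion

The Casimir repulsion between gyrotropic half-spaces is limited by their dichroic oscillator strength. For homogeneous plates we have found the optimal ceiling and the optimal minimum separation at every temperature. Closing the gap does not raise the zero-temperature ceiling, and grading the plates raises it only logarithmically. These results assume local, nonmagnetic media with gyrotropy axes normal to the surfaces. In-plane axes, spatial dispersion and lateral patterning are not covered.

## Appendix A: Details of the condition for repulsion

By Eq. (3),

$$
\det(1-xR_1R_2)=\frac{D}{\det(1+y_1)\det(1+y_2)},\qquad D=\det(1+y_1+y_2+uy_1y_2).
$$

Thus $f=-xD'/D$, where the prime denotes $d/du$ with $x=1-u$. Put $m=\eta_1\eta_2$. The matrix inside $D$ is

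$$
\begin{pmatrix}D_p-um&\eta_1(1+us_2)+\eta_2(1+up_1)\\-\eta_1(1+up_2)-\eta_2(1+us_1)&D_s-um\end{pmatrix}.
$$

Using $(1+up_1)(1+up_2)=uD_p+x$ and its analogue for $s$, we find

$$
D=D_pD_s+\eta_1^2(1+up_2)(1+us_2)+\eta_2^2(1+up_1)(1+us_1)+u^2m^2+2xm. \tag{A1}
$$

Since $\eta_1^2+\eta_2^2\ge2|m|$, we have $D\ge D_pD_s\ge1$. The condition $D'<0$ is Eq. (4).

To prove Eq. (5), define

$$
K=(1+p_1)(1+p_2),\quad\Pi_p=\frac{p_1p_2}{K},\quad\Pi_s=\frac{s_1s_2}{(1+s_1)(1+s_2)},\quad Q=\Pi_p+\Pi_s<2.
$$

Then $D_p=K(1-x\Pi_p)$. We examine $D'-QD$ term by term in Eq. (A1).

- The first term contributes $D_s(p_1p_2-\Pi_pD_p)+D_p(s_1s_2-\Pi_sD_s)$. The first bracket equals $xK\Pi_p^2$, and the second is likewise nonnegative.
- The second term contributes a nonnegative amount, because $p_2/(1+up_2)\ge\Pi_p$ and $s_2/(1+us_2)\ge\Pi_s$. The third term is treated in the same way.
- The fourth term contributes $(2u-Qu^2)m^2\ge0$.
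- The last term contributes $-2m(1+xQ)$.

Therefore

$$
D'-QD\ge xK\Pi_p^2D_s-2m(1+xQ).
$$

For $m\le0$ this gives $D'/D\ge Q$, which is Eq. (5).

For $m>0$, put $h=m/K$. Equation (A1) gives $D\ge K[(1-x\Pi_p)D_s+2h]$, so

$$
\frac{D'-QD+2hD}{K}\ge x\Pi_p^2D_s+4h^2+2h\left[(1-x\Pi_p)D_s-1-x\Pi_p-x\Pi_s\right]. \tag{A2}
$$

We know that $D_s\ge1+s_1+s_2\ge1+2\Pi_s\ge(1+\Pi_s/2)^2$. Treat $D_s$ as a fixed number obeying these bounds. The right side of Eq. (A2) is then affine in $x$, and it is nonnegative at $x=0$. At $x=1$, we use

$$
\Pi_p^2D_s+4h^2\ge4h\Pi_p\sqrt{D_s}\ge2h\Pi_p(2+\Pi_s).
$$

The right side is then at least

$$
2h\left[\Pi_p(2+\Pi_s)+(1-\Pi_p)(1+\Pi_s)-1-\Pi_p-\Pi_s\right]=0.
$$

Hence $D'/D\ge Q-2h$, which completes the proof of Lemma 1.

We also need a two-sided estimate for $m\ge0$. In that case $D$ is at least each of $D_pD_s$, $2m$, $(1+\eta_1^2)(1+up_2)(1+us_2)$ and the last expression with $1\leftrightarrow2$. Dividing each term on the right of Eq. (4) by the matching lower bound gives

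$$
-2m\le D'/D\le(p_1+s_1+|\eta_1|)(p_2+s_2+|\eta_2|).
$$

It follows that

$$
|f|\le9x\,\|y_1\|\,\|y_2\|. \tag{A3}
$$

## Appendix B: Reflection matrix of a gyrotropic plate

Take the in-plane wave vector along the first coordinate axis. The normal component of $\nabla\times\nabla\times\mathbf E+\xi^2\epsilon\mathbf E=0$ gives $E_z=-ik\,\partial_zE_x/(k^2+\xi^2\epsilon_z)$. Let $\psi=(E_x/\kappa,\,E_y/\xi)^T$, and let $\zeta$ be $\kappa$ times the depth. The tangential components become

$$
\partial_\zeta(A\,\partial_\zeta\psi)=(1+V)\psi,\qquad A=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}\chi&\gamma\\-\gamma&\theta\chi\end{pmatrix}, \tag{B1}
$$

where

$$
a=\frac{\epsilon_z\kappa^2}{k^2+\xi^2\epsilon_z}\ge1,\qquad\gamma=\frac\sigma\kappa,\qquad\theta=\frac{\xi^2}{\kappa^2}\le1.
$$

Equation (B1) is invariant under reversal of $\zeta$, so it has the same form for both plates. Both $\psi$ and $A\partial_\zeta\psi$ are continuous at interfaces.

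Define the admittance $Y$ by $-A\partial_\zeta\psi=Y\psi$ for solutions that decay into the plate. Matching to the vacuum field $(e^{-\zeta}-e^{\zeta}R)\psi_{\rm in}$ gives $R=(Y+1)^{-1}(Y-1)$. Thus $y=(Y-1)/2$ in Eq. (3).

For a homogeneous plate, $Y=AM^{1/2}$, where $M=A^{-1}(1+V)$ has positive trace and determinant. With $\delta=\sqrt{\det M}$, the Cayley–Hamilton theorem gives the decaying root:

$$
Y=\frac{1+V+\delta A}{\sqrt{\mathrm{Tr}\,M+2\delta}}=\begin{pmatrix}X&N\\-N&Z\end{pmatrix},\qquad X,Z>0.
$$

The entries of $YA^{-1}Y=1+V$ are

$$
X^2/a=1+\chi+N^2,\qquad Z^2=1+\theta\chi+N^2/a,\qquad N(X/a+Z)=\gamma.
$$

Hence $X\ge\sqrt a\,\bar n$, $Z\ge\sqrt{1+\theta\chi}$, and $N$ has the sign of $\gamma$. It follows that

$$
\frac{X-1}{X+1}\ge\frac{\chi}{(1+\bar n)^2},\qquad\frac{Z-1}{Z+1}\ge\frac{\theta\chi}{(1+\sqrt{1+\theta\chi})^2}\ge\frac{\theta\chi}{(1+\bar n)^2},
$$

$$
\frac{|N|}{1+X}\le\frac{|\gamma|}{(1+X/a)(1+X)}\le\frac{|\gamma|}{(1+X/\sqrt a)^2}\le\frac{|\gamma|}{(1+\bar n)^2}.
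$$

With $X=1+2p$, $Z=1+2s$ and $N=2\eta$, these are Eq. (6).

## Appendix C: The optimal constant

*Optimality.* For the plates (13) we have $a=1$ and $Y^2=1+V$, so $y=V(1+Y)^{-1}/2$. The symmetric part of $1+Y$ is at least 2. Therefore $\|y\|\le\|V\|/4$ and $y=V/4+O(\|V\|^2)$. Also,

$$
\|V_j\|\le\Omega_j^2\left[\omega_j^{-2}+(\kappa\omega_j)^{-1}\right].
$$

By Eq. (A3), $\kappa^2|f|/(\Omega_1^2\Omega_2^2)$ is bounded by $x$ times a polynomial in $\kappa$, uniformly in $\xi$ and $\Omega_j$. As $\Omega_j\to0$, the leading term of $f$ is

$$
-\frac{x}{16}\mathrm{Tr}\,V_1V_2=\frac{x}{16}\left[2\gamma_1\gamma_2-\chi_1\chi_2(1+\theta^2)\right].
$$

Dominated convergence in Eq. (2) now gives Eq. (14). Since $\alpha$ and $\beta$ are arbitrary, $C(\tau)$ is optimal.

*Upper estimate.* Put $r=\alpha\beta$. We have $(t^2+\alpha^2)(t^2+\beta^2)\ge(t^2+r)^2$ and $(2r-w)/(t^2+r)^2\le1/(w+2t^2)$. Hence

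$$
\varphi(t)\le\bar\varphi(t)=\frac{e^{-t}}{3t^2+2t+2}.
$$

The denominator is at least $2e^t$ for $t\le1$, and at least $7t$ for $t\ge1$. Because $\bar\varphi$ is decreasing,

$$
J_\tau\le\frac\tau2\bar\varphi(0)+\int_0^\infty\bar\varphi\,dt\le\frac\tau4+\frac{1-e^{-2}}4+\frac{E_1(1)}7<\frac\tau4+0.248,
$$

where $E_1(1)=0.2194$ [11].

*Lower estimate.* Since $e^r\ge(1+r/t)^t$, the integral in Eq. (8) is at most $t^3/(1+t)\le t^2(1+t)/4$. Define

$$
I_k=\int_0^\infty\frac{t^ke^{-t}\,dt}{t^2+4},\qquad H_k=\int_0^\infty\frac{t^ke^{-t}\,dt}{(t^2+4)^2}.
$$

Integration by parts and the identity $H_{k+2}+4H_k=I_k$ give

$$
H_0=\frac{I_0+I_1}{8},\quad H_1=\frac18-\frac{I_0}2,\quad H_2=\frac{I_0-I_1}{2},\quad H_3=I_1-4H_1.
$$

Therefore

$$
J_0(2,2)\ge6H_0-2H_1-\tfrac54H_2-\tfrac14H_3=\frac{5I_0+9I_1-1}{8}.
$$

The numbers $2I_0=0.3990$ and $I_1=0.1445$ are the auxiliary functions of the sine and cosine integrals at argument 2 [11]. Thus $C(0)>0.16$.

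## Appendix D: Graded plates

*Upper bound.* The Cauchy–Schwarz inequality applied to Eq. (9) gives, at each depth,

$$
\sigma^2\le\int\frac{\omega^2\,d|\nu|}{\xi^2+\omega^2}\int\frac{d|\nu|}{\xi^2+\omega^2}\le\Omega^2\chi. \tag{D1}
$$

This is a finite-frequency relative of the static inequality used in Refs. [9,10]. With $b=\Omega^2/4\kappa^2$ it reads $\gamma^2\le4b\chi$.

Let a dot denote $-\partial_\zeta$. Equation (B1) implies the Riccati equation $\dot Y=1+V-YA^{-1}Y$. It preserves the form of $Y$, and its entries are

$$
\dot X=1+\chi+N^2-X^2/a,\quad\dot Z=1+\theta\chi+N^2/a-Z^2,\quad\dot N=\gamma-N(X/a+Z).
$$

We integrate from the homogeneous backing toward the surface. Since $\dot X\ge(1-X^2)/a$ and $\dot Z\ge1-Z^2$, the inequalities $X,Z\ge1$ persist. Then $|N|$, and hence $X$ and $Z$, stay finite over any finite depth. So Eq. (3) and Lemma 1 apply.

Let $G=b(X^2-1)-N^2$. In the backing, Eqs. (6) and (D1) give $G\ge0$. Differentiation gives

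$$
\dot G+\frac{2X}{a}G=2bX\left(1-\frac1a+N^2\right)+2bX\chi-2N\gamma+2N^2Z\ge\frac{(\gamma-2N)^2}{2}\ge0.
$$

Thus $G\ge0$ at the surface, that is, $\eta^2/(1+p)^2\le b\,p/(1+p)$.

Put $q=\sqrt{\Pi_p}\in[0,1]$ and $\kappa_0=\sqrt{\Omega_1\Omega_2}/2$. Equation (5) becomes $f\le x(2q\kappa_0^2/\kappa^2-q^2)$. Maximizing over $q$ gives

$$
f\le\frac{2\kappa_0^2}{\kappa^2}-1\quad(\kappa\le\kappa_0),\qquad f\le x\,\frac{\kappa_0^4}{\kappa^4}\quad(\kappa\ge\kappa_0).
$$

Inserting these in $P=(\hbar/2\pi^2)\int_0^\infty\kappa^2d\kappa\int_0^\kappa f\,d\xi$ yields Eq. (18).

*Lower bound.* Let $l$ be the distance from the midplane of the gap. Give each plate the response (13) with $\omega(l)=\sqrt{30}/l$ for $d/2<l<1/\Omega$, and vacuum beyond.

The Riccati equation is now $\dot y=V/2-2(1+y)y$. The symmetric part of $1+y$ is at least 1, so

$$
\|y(\zeta)\|\le\frac12\int_\zeta^\infty\|V\|\,e^{-2(\zeta'-\zeta)}d\zeta'.
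$$

The same equation gives

$$
y(0)=y^B-2\int_0^\infty y^2e^{-2\zeta}d\zeta,\qquad y^B=\frac12\int_0^\infty Ve^{-2\zeta}d\zeta.
$$

We compare $f$ with the Born term $f^B=-x\,\mathrm{Tr}\,y_1^By_2^B$. By Eq. (A1), $f+x\,\mathrm{Tr}\,y_1y_2$ equals $x/D\le x$ times a polynomial in the entries of $y_j$. This polynomial has bounded coefficients and no terms below third order. There are two ranges.

- For $\kappa\ge\Omega$, we have $\|V\|\le(\Omega/\kappa)^2(1+\kappa d+\zeta)^2$. The factor $x$ absorbs all powers of $1+\kappa d$, so $f-f^B=O(\Omega^6/\kappa^6)$.
- For $\kappa\le\Omega$, we have $\int\|V\|\,d\zeta\le2$, so $f$ and $f^B$ are both $O(1)$.

Hence $P=P^B+O(\hbar\Omega^4)$, uniformly in $d$. With $\rho=l_1+l_2$ and $\omega_j=\omega(l_j)$,

$$
P^B=\frac{\hbar\Omega^4}{8\pi^2}\iint dl_1\,dl_2\int_0^\infty d\kappa\,e^{-2\kappa\rho}\int_0^\kappa d\xi\,\frac{2\omega_1\omega_2\kappa^2-\kappa^4-\xi^4}{(\xi^2+\omega_1^2)(\xi^2+\omega_2^2)}.
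$$

Since $\omega_j^{-2}\le\rho^2/30$ and $\xi\le\kappa$, the fraction is at least $(2\kappa^2-\kappa^4\rho^2/5)/(\omega_1\omega_2)$. The integrals over $\xi$ and $\kappa$ therefore give at least

$$
\frac{3}{8\,\omega_1\omega_2\,\rho^4}=\frac{l_1l_2}{80\,(l_1+l_2)^4}.
$$

The integral of $l_1l_2/(l_1+l_2)^4$ over $d/2<l_1,l_2<1/\Omega$ is $\frac16\ln(1/\Omega d)+O(1)$. This proves Eq. (19).
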